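\documentclass[journal,final,letterpaper]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage{cite}

\newcommand{\htp}{^{\sf H}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\f}{{\bf f}}
\newcommand{\g}{{\bf g}}
\newcommand{\vv}{{\bf v}}
\newcommand{\w}{{\bf w}}
\newcommand{\x}{{\bf x}}
\newcommand{\zerov}{{\bf 0}}
\newcommand{\D}{{\bf D}}
\newcommand{\G}{{\bf G}}
\newcommand{\I}{{\bf I}}
\newcommand{\Pm}{{\bf P}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\T}{{\bf T}}
\newcommand{\W}{{\bf W}}
\newcommand{\Vc}{{\mathcal V}}
\newcommand{\Wc}{{\mathcal W}}
\newcommand{\CN}{{\mathcal{CN}}}
\newcommand{\LSM}{\mathrm{LSM}}
\newcommand{\NM}{\mathrm{NM}}
\newcommand{\eqd}{\stackrel{d}{=}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}
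\newtheorem{rem}{Remark}
\newtheorem{app}{Approximation}

\begin{document}

\title{Large-Scale MIMO versus Network MIMO:\\ A Geometric Proof of the SINR Ordering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of a theorem of Hosseini, Yu, and Adve: with zero-forcing (ZF) beamforming, the signal-to-interference-plus-noise ratio of a user in a large-scale (LS) multiple-input multiple-output (MIMO) system stochastically dominates that in a comparable network MIMO system. The original proof works out Gamma distributions for the signal and interference powers of both systems and compares their parameters. Here the systems themselves are compared. The ZF signal power is a squared distance, and spreading the serving antennas over several sites applies a contraction to the channel. An LS-MIMO cluster interferes like a network MIMO cluster that sends each stream from its own antenna. The theorem is obtained in its original form, for all system parameters and under the original approximations. The proof further shows that the signal power need not be approximated, and that fully loaded systems need no Gamma approximation at all. A two-cluster example shows that the ordering can reverse once the interfering beams are no longer treated as orthogonal.
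\end{abstract}

\section{Introduction}\label{sec:intro}
\IEEEPARstart{D}{ense} cellular networks are limited by the interference that base-stations (BSs) cause in one another's cells. Grouping the BSs into cooperating clusters allows the interference within each cluster to be removed by zero-forcing (ZF) beamforming~\cite{GHHSSY10}. The spatial dimensions that this requires can be supplied in two ways.

In a large-scale (LS) multiple-input multiple-output (MIMO) system, every BS carries enough antennas to serve its own users and to place nulls at the other users of its cluster. In a network MIMO system, the BSs carry smaller arrays and pool them, through the backhaul, into one distributed transmitter.

Hosseini, Yu, and Adve~\cite{HYA14} compared the two designs at equal transmit power and equal spatial degrees of freedom per user. Their main theorem states that, under the approximations recalled below, every user has a stochastically larger signal-to-interference-plus-noise ratio (SINR) with LS-MIMO. The purpose of this paper is to prove that theorem more simply.

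\subsection{Related Work}
For isotropic Rayleigh channels, the Gamma distribution of the ZF gain is classical~\cite{WSG94}. Unequal path-losses make the distribution much harder to find. In that setting,~\cite{BSM12} writes the gain as the power of a projection, as we do, and then approximates its characteristic function.

The analysis in~\cite{HYA14} instead uses the Gamma moment matching of~\cite{HWKS11} and the equivalent isotropic channel of~\cite{SHCS14}. Later studies of network MIMO~\cite{HYA16,ZY18} build on the same approximations. In particular,~\cite{HYA16} notes, from the explicit Gamma parameters, that the approximate interference of a cluster shares its first two moments with a sum of independent per-BS terms. This is the closest precedent for our interference step. We know of no proof of the SINR ordering other than that of its original authors.

The tools used below are standard. Proving a stochastic order by coupling is a textbook method~\cite{SS07}, and the signal ordering given by our contraction is an elementary instance of Anderson's comparison of Gaussian vectors with ordered covariances~\cite{A55}. No result from these references is needed in the proofs.

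\subsection{Main Contributions}
The proof in~\cite{HYA14} passes through five lemmas on distributions and three theorems. We keep its plan of treating signal and interference separately, but use a single lemma, the rotation invariance of a Gaussian vector, together with the following observations.

\begin{itemize}
\item The intended channel in network MIMO is a contraction of a vector distributed as the LS-MIMO channel. This orders the exact signal powers in one inequality.

\item The interference of an LS-MIMO cluster is distributed as the power of the network MIMO channel in a coordinate subspace. Hence the two approximate interference distributions coincide, and neither has to be computed.
\end{itemize}

The result is a pointwise inequality between coupled SINRs. The per-beam interference distributions, the two calculations of the aggregate interference, and the integrations over the interference density and over the utility tail are all avoided.

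In~\cite{HYA14} the network MIMO signal power is also replaced by a Gamma variable, and we cover that version too. For it we reuse two elementary inequalities from~\cite[Appendix~A]{HYA14}, which are proved again in~\eqref{eq:param}.

\subsection{Paper Organization}
Section~\ref{sec:example} explains the idea on two cells. Sections~\ref{sec:model} and~\ref{sec:dist} give the model and its approximations, and Section~\ref{sec:order} states the ordering. Section~\ref{sec:role}, which the main proof does not use, examines which approximations can be dropped. Section~\ref{sec:conc} closes the paper.

\subsection{Notation}
Bold lowercase and uppercase letters are vectors and matrices, and $(\cdot)\htp$ is the conjugate transpose. The orthogonal projection onto a subspace $\Wc$ is $\Pm_{\Wc}$, and we call $\|\Pm_{\Wc}\x\|^2$ the \emph{power of $\x$ in $\Wc$}. Thus $\dist(\x,\Vc)^2$ is the power of $\x$ in $\Vc^\perp$. We write $\CN$ for the circularly symmetric complex Gaussian distribution and $\eqd$ for equality in distribution. The Gamma distribution $\Gamma(k,\theta)$, with shape $k$ and scale $\theta$, is determined by its mean $k\theta$ and variance $k\theta^2$. Shapes add when independent Gamma variables of the same scale are summed, and $\Gamma(0,\theta)$ is the point mass at zero.

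\section{An Illustrative Example}\label{sec:example}
Take a cluster of two cells with one user each. Each BS has two antennas under LS-MIMO and one under network MIMO. In both cases, the signal power of user~1 is the squared distance in $\CC^2$ from its channel to the line spanned by the channel of user~2.

Under LS-MIMO the channel of user~1 is isotropic, so the choice of line does not affect the distribution of this distance. Moving one serving antenna to the farther BS shrinks one coordinate of the channel. This map sends lines to lines and increases no distance. The network MIMO signal is therefore weaker.

Now consider a user outside the cluster. Under LS-MIMO it receives one beam, and hence one exponentially distributed power, from each BS. Under network MIMO the two beams, if treated as orthonormal, form a basis of $\CC^2$ and collect the whole power of its channel. This is again one exponential term from each BS, with the same means.

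\section{System Model}\label{sec:model}
We use the model of~\cite{HYA14}. There are $C$ clusters of $B$ BSs. Each BS schedules $K\le M$ single-antenna users, and has $BM$ antennas under LS-MIMO and $M$ antennas under network MIMO. Put
\[
N=BM,\qquad K_c=BK,\qquad \zeta=N-K_c+1 .
\]
By a \emph{transmitter} we mean a BS in the first system and a cluster in the second, so every transmitter has $N$ antennas.

The positions of the BSs and users are fixed and common to the two systems. All channel coefficients are independent, zero-mean, and circularly symmetric Gaussian, with positive variances given by the path gains. Fix a user in cluster $l$, and let $\beta_{mj}$ be its path gain from BS $m$ of cluster $j$. As in~\cite[Appendix~A]{HYA14}, the user belongs to the cell of its nearest BS in the cluster, whose path gain is
\[
\beta=\max_m\beta_{ml}.
\]
The assumptions are numbered as in~\cite{HYA14}.
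\begin{enumerate}
\item[$A1:$] Each transmitter forms unit-norm ZF beams from its exact channels to the $K_c$ users of its cluster.
\item[$A2:$] In evaluating inter-cluster interference, the beams of each transmitter are treated as orthonormal. They still depend only on the channels named in $A1$.
\item[$A3:$] Each cluster has total power $BP_T$.
\item[$A4:$] Each beam receives power $P_T/K$.
\item[$A5:$] Scheduling is round-robin, so the served users do not depend on the fading or on the system.
\end{enumerate}

With noise variance $\sigma^2$ and $\rho=P_T/(K\sigma^2)$, the SINR of the user in either system is
\begin{equation}
\gamma=\frac{\rho S}{1+\rho\sum_{j\ne l}I_j},\label{eq:sinr}
\end{equation}
where $S$ is the signal power and $I_j$ is the interference power from cluster $j$. These powers are mutually independent, since each depends on the channels leaving a different cluster.

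Let $\G\in\CC^{N\times K_c}$ be the channel matrix of the serving transmitter, which has full rank almost surely. Let $\g$ be the user's column and $\Vc$ the span of the other columns. The user's beam $\w$ is the corresponding column of $\G(\G\htp\G)^{-1}$, normalized. It lies in the range of $\G$ and is orthogonal to $\Vc$, so it is parallel to $\Pm_{\Vc^\perp}\g$. Hence
\begin{equation}
S=|\g\htp\w|^2=\dist(\g,\Vc)^2 .\label{eq:zf}
\end{equation}
Here $\Vc$ is independent of $\g$ and has codimension $\zeta$.

\subsection{Received Powers in an LS-MIMO System}
The intended channel is $\g\sim\CN(\zerov,\beta\I_N)$. BS $m$ of cluster $j\neq l$ has channel $\f_{mj}\sim\CN(\zerov,\beta_{mj}\I_N)$ to the user, and its beams span a $K$-dimensional subspace $\Wc_{mj}$ independent of $\f_{mj}$. By $A2$, the powers received from these beams add up to
\begin{equation}
I_j^{\LSM}=\sum_{m=1}^{B}\|\Pm_{\Wc_{mj}}\f_{mj}\|^2 .\label{eq:ils}
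\end{equation}
The $B$ terms involve different BSs and are independent.

\subsection{Received Powers in a Network MIMO System}
Let $\D_j=\diag(\beta_{1j}\I_M,\ldots,\beta_{Bj}\I_M)$. The intended channel is $\g\sim\CN(\zerov,\D_l)$. Cluster $j\ne l$ has channel $\f_j\sim\CN(\zerov,\D_j)$ to the user, and its beams span a $K_c$-dimensional subspace $\Wc_j$ independent of $\f_j$. By $A2$,
\begin{equation}
I_j^{\NM}=\|\Pm_{\Wc_j}\f_j\|^2 .\label{eq:inm}
\end{equation}

\section{Signal and Interference Power Distributions}\label{sec:dist}
For an isotropic channel, any subspace may be exchanged for a coordinate subspace of the same dimension.

\begin{lem}\label{lem:rot}
If $\x\sim\CN(\zerov,b\I_N)$ and $\Wc$ is an $r$-dimensional subspace independent of $\x$, then
\[
\|\Pm_{\Wc}\x\|^2\eqd|x_1|^2+\cdots+|x_r|^2\sim\Gamma(r,b).
\]
\end{lem}
\begin{IEEEproof}
Condition on $\Wc$ and let the columns of $\Q$ be an orthonormal basis of it. Then $\|\Pm_{\Wc}\x\|=\|\Q\htp\x\|$ and $\Q\htp\x\sim\CN(\zerov,b\I_r)$. The squared moduli of the $r$ entries are independent $\Gamma(1,b)$ variables.
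\end{IEEEproof}

The theorem of~\cite{HYA14} is stated under two approximations, taken from~\cite{HWKS11} and~\cite{SHCS14}. They replace some of the powers in~\eqref{eq:sinr} by Gamma variables, keeping the powers mutually independent.

\begin{app}\label{app:1}
A sum of independent Gamma variables is replaced by a Gamma variable with the same mean and variance.
\end{app}

\begin{app}\label{app:2}
Let $\x$ be one of the network MIMO channels $\g,\f_j$, and let $\Gamma(k,\theta)$ be the distribution that Approximation~\ref{app:1} assigns to $\|\x\|^2$. The power of $\x$ in an $r$-dimensional subspace independent of $\x$ is replaced by a $\Gamma(rk/N,\theta)$ variable. In other words, the replacement has $r/N$ times the mean and $r/N$ times the variance of $\|\x\|^2$.
\end{app}

In~\cite{HYA14}, Approximation~\ref{app:1} is applied to each $I_j^{\LSM}$, while $S^{\LSM}$ is left exact. Approximation~\ref{app:2} is applied to $S^{\NM}$ with $r=\zeta$ and to each $I_j^{\NM}$ with $r=K_c$. (The latter is written there as a sum of $K_c$ independent terms with $r=1$, which has the same distribution.)

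\section{Ordering Result and Performance Evaluation}\label{sec:order}

\subsection{SINR Stochastic Ordering}
\begin{definition}[First-Order Stochastic Dominance]
We write $X\ge_{st}Y$ if $\PP(X\ge t)\ge\PP(Y\ge t)$ for every real $t$.
\end{definition}

To establish this relation, it is enough to bound $Y$ pointwise by a variable distributed as $X$.

\begin{thm}\label{thm:main}
Assume $A1$--$A5$, and apply Approximations~\ref{app:1} and~\ref{app:2} to the interference powers. Let the network MIMO signal power be either
\begin{enumerate}
\item[(a)] exact, or
\item[(b)] replaced according to Approximation~\ref{app:2}.
\end{enumerate}
Then, for every user, there is a random variable $\gamma'$ with
\begin{equation}
\gamma^{\NM}\le\gamma'\ \text{almost surely},\qquad \gamma'\eqd\gamma^{\LSM}.\label{eq:main}
\end{equation}
In particular, $\gamma^{\LSM}\ge_{st}\gamma^{\NM}$.
\end{thm}
\begin{IEEEproof}
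The proof is given in Appendix~\ref{sec:appA}.
\end{IEEEproof}

\begin{rem}
Case~(b) is~\cite[Theorem~3]{HYA14}, with no added restriction on the parameters or the positions. The first two steps of the proof also give Theorems~1 and~2 of that paper. Case~(a) reaches the same conclusion without approximating the signal.
\end{rem}

\subsection{Performance Evaluation}
The comparison of utilities in~\cite[Theorem~4]{HYA14} follows at once.

\begin{thm}\label{thm:util}
In either case of Theorem~\ref{thm:main},
\[
\EE\,U(\gamma^{\LSM})\ge\EE\,U(\gamma^{\NM})
\]
for every non-decreasing $U$ for which the expectations exist.
\end{thm}
\begin{IEEEproof}
Take expectations in $U(\gamma')\ge U(\gamma^{\NM})$.
\end{IEEEproof}

Indicator functions give the coverage probability, and $U(\gamma)=\log_2(1+\gamma)$ gives the ergodic rate. Summing over users with fixed non-negative weights gives the expected weighted sum rate.

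\section{Role of the Approximations}\label{sec:role}
This section shows that the Gamma approximations are sometimes unnecessary, but that the ordering cannot be freed from all of its simplifying assumptions.

\begin{prop}\label{prop:role}
Suppose that Approximations~\ref{app:1} and~\ref{app:2} are not used.
\begin{enumerate}
\item[(i)] If $K=M$, then $\gamma^{\LSM}\ge_{st}\gamma^{\NM}$ under $A1$--$A5$.
\item[(ii)] Drop $A2$ as well, so that the true ZF beams are used. Let $C=B=2$ and $M=K=1$. Let the user have path gain $\beta$ from both BSs of its own cluster and $\beta'$ from both BSs of the other. Then, for every $\eta>0$,
\[
\PP(\gamma^{\NM}\ge\eta)>\PP(\gamma^{\LSM}\ge\eta).
\]
\end{enumerate}
\end{prop}
\begin{IEEEproof}
The proof is given in Appendix~\ref{sec:appB}.
\end{IEEEproof}

The situation in~(ii) occurs for a cell-edge user at the origin, with its own BSs at $(\pm1,0)$ and the interfering BSs at $(\pm1,2)$. It does not contradict~\cite{HYA14}, where $A2$ is assumed.

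\section{Concluding Remarks}\label{sec:conc}
This paper derives the SINR ordering of Hosseini, Yu, and Adve by a direct comparison of the two systems. For the intended user, network MIMO contracts the channel, and so reduces the distance that determines the ZF signal power. For a user in another cluster, an LS-MIMO cluster is a network MIMO cluster with one particular choice of beams, and the isotropic approximation does not depend on that choice. The signal comparison is exact, so only the interference has to be approximated. The comparison under regularized ZF, which~\cite{HYA14} makes by simulation, is not addressed here.

\appendices

\section{Proof of Theorem~\ref{thm:main}}\label{sec:appA}
\begin{IEEEproof}
\emph{Signal.} By~\eqref{eq:zf} and Lemma~\ref{lem:rot}, $S^{\LSM}\sim\Gamma(\zeta,\beta)$. We construct a variable $S'\ge S^{\NM}$ with this distribution.

In case~(a), let $\T=(\D_l/\beta)^{1/2}$, a diagonal matrix with diagonal entries in $(0,1]$. Write the network MIMO channel as $\g=\T\x$, so that $\x\sim\CN(\zerov,\beta\I_N)$. Since $\T$ is a contraction,
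\[
S^{\NM}=\min_{\vv\in\Vc}\|\T(\x-\T^{-1}\vv)\|^2\le\dist(\x,\T^{-1}\Vc)^2=:S'.
\]
The subspace $\T^{-1}\Vc$ has codimension $\zeta$ and is independent of $\x$, so $S'\sim\Gamma(\zeta,\beta)$ by Lemma~\ref{lem:rot}.

In case~(b), let $d_1,\ldots,d_N\le\beta$ be the diagonal entries of $\D_l$. Then $\|\g\|^2$ has mean $\sum d_n$ and variance $\sum d_n^2$, so $S^{\NM}\sim\Gamma(a,\theta)$ with
\begin{equation}
a=\zeta\,\frac{(\sum d_n)^2}{N\sum d_n^2}\le\zeta,\qquad
\theta=\frac{\sum d_n^2}{\sum d_n}\le\beta,\label{eq:param}
\end{equation}
by the Cauchy--Schwarz inequality and $d_n^2\le\beta d_n$. Take $S'=(\beta/\theta)S^{\NM}+Z$, where $Z\sim\Gamma(\zeta-a,\beta)$ is independent of everything else.

\emph{Interference.} Let $\Wc_0\subseteq\CC^N$ be the coordinate subspace that selects the first $K$ antennas of each network MIMO BS. Applying Lemma~\ref{lem:rot} to each of the independent terms of~\eqref{eq:ils} gives, before any approximation,
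\begin{equation}
I_j^{\LSM}\eqd\|\Pm_{\Wc_0}\f_j\|^2 .\label{eq:coord}
\end{equation}
Each BS contributes $M$ identically distributed terms to the independent sum $\|\f_j\|^2$, and the right-hand side keeps $K$ of them. Its mean and variance are therefore $K/M=K_c/N$ times those of $\|\f_j\|^2$. So Approximation~\ref{app:1} gives $I_j^{\LSM}$ the same distribution that Approximation~\ref{app:2} gives $I_j^{\NM}$.

\emph{SINR.} In both cases $S'$ is independent of the interference powers, which are independent of one another. Hence
\[
\gamma^{\NM}\le\gamma':=\frac{\rho S'}{1+\rho\sum_{j\ne l}I_j^{\NM}}\eqd\gamma^{\LSM},
\]
which is~\eqref{eq:main}.
\end{IEEEproof}

\section{Proof of Proposition~\ref{prop:role}}\label{sec:appB}
\begin{IEEEproof}
(i) If $K=M$, then $\Wc_0=\Wc_j=\CC^N$, so~\eqref{eq:inm} and~\eqref{eq:coord} give $I_j^{\LSM}\eqd I_j^{\NM}$ directly. The rest of the proof of Theorem~\ref{thm:main}(a) uses neither approximation.

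(ii) Both intended channels are $\CN(\zerov,\beta\I_2)$ and $\zeta=1$. By Lemma~\ref{lem:rot}, both signal powers are exponential with mean $\beta$. Writing $I$ for the interference from the other cluster, we have in either system
\[
\PP(\gamma\ge\eta)=e^{-\eta/(\rho\beta)}\,\EE\,e^{-\eta I/\beta}.
\]

Let $\W=[\w_1,\w_2]$ hold the interfering network MIMO beams, and let $c=|\w_1\htp\w_2|$. The eigenvalues of $\W\htp\W$, and hence of $\W\W\htp$, are $1\pm c$. The interference is $\f\htp\W\W\htp\f$, where $\f\sim\CN(\zerov,\beta'\I_2)$ is independent of $\W$. Given $\W$, it is thus distributed as
\[
\beta'\big((1+c)E_1+(1-c)E_2\big),
\]
with $E_1,E_2$ independent unit-mean exponentials. Under LS-MIMO each interfering BS sends one beam, so the same expression holds with $c=0$. With $t=\eta\beta'/\beta$, it follows that
\[
\EE\,e^{-\eta I/\beta}=\EE\,\frac{1}{(1+t)^2-t^2c^2}.
\]
The fraction is strictly increasing in $c\in[0,1]$, so it remains to show that $c>0$ almost surely under network MIMO. If $\G$ is the channel matrix of the interfering cluster, its unnormalized beams have Gram matrix $(\G\htp\G)^{-1}$. This is diagonal only when the two columns of $\G$ are orthogonal, which has probability zero.
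\end{IEEEproof}

\begin{thebibliography}{10}

\bibitem{GHHSSY10}
D.~Gesbert, S.~Hanly, H.~Huang, S.~Shamai~(Shitz), O.~Simeone, and W.~Yu, ``Multi-cell MIMO cooperative networks: A new look at interference,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~28, no.~9, 2010.

\bibitem{HYA14}
K.~Hosseini, W.~Yu, and R.~S. Adve, ``Large-scale MIMO versus network MIMO for multicell interference mitigation,'' \emph{IEEE J. Sel. Topics Signal Process.}, vol.~8, no.~5, 2014; arXiv:1407.5747.

\bibitem{WSG94}
J.~H. Winters, J.~Salz, and R.~D. Gitlin, ``The impact of antenna diversity on the capacity of wireless communication systems,'' \emph{IEEE Trans. Commun.}, vol.~42, no.~2/3/4, 1994.

\bibitem{BSM12}
D.~A. Basnayaka, P.~J. Smith, and P.~A. Martin, ``Performance analysis of macrodiversity MIMO systems with MMSE and ZF receivers in flat Rayleigh fading,'' arXiv:1207.6678, 2012.

\bibitem{HWKS11}
R.~W. Heath~Jr., T.~Wu, Y.~H. Kwon, and A.~C.~K. Soong, ``Multiuser MIMO in distributed antenna systems with out-of-cell interference,'' \emph{IEEE Trans. Signal Process.}, vol.~59, no.~10, 2011.

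\bibitem{SHCS14}
N.~Seifi, R.~W. Heath~Jr., M.~Coldrey, and T.~Svensson, ``Adaptive multicell 3D beamforming in multi-antenna cellular networks,'' arXiv:1407.1066, 2014.

\bibitem{HYA16}
K.~Hosseini, W.~Yu, and R.~S. Adve, ``A stochastic analysis of network MIMO systems,'' arXiv:1604.01469, 2016.

\bibitem{ZY18}
C.~Zhu and W.~Yu, ``Stochastic modeling and analysis of user-centric network MIMO systems,'' arXiv:1808.06761, 2018.

\bibitem{SS07}
M.~Shaked and J.~G. Shanthikumar, \emph{Stochastic Orders}. New York: Springer, 2007.

\bibitem{A55}
T.~W. Anderson, ``The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities,'' \emph{Proc. Amer. Math. Soc.}, vol.~6, no.~2, 1955.

\end{thebibliography}

\end{document}
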